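# A short proof of the 1/n rate for barycenters in CAT(κ) spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boukhateb, Brunel and Stromme proved that the empirical barycenter in a CAT(κ) space has mean squared error at most $C^2\sigma^2/n$. Here $C=1$ if $\kappa\le0$, and for $\kappa>0$ the data may fill any ball of radius less than $\pi/(2\sqrt\kappa)$. We prove this from two elementary inequalities for triangles and one telescoping sum along an auxiliary random walk. The proof needs no tangent cones, variance inequality or four-point inequality, and it improves $C$ to the optimal order in the radius. We also give short proofs of their tail bound and of their bounds for the iterated barycenter.

## 1. Introduction

### Statements

Let $\mathcal X$ be a complete separable CAT(κ) space, with distance written $|xy|$. If $\kappa\le0$ the space is CAT(0), and if $\kappa>0$ we may rescale to $\kappa=1$. So there are two cases.

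- **Flat case:** $\mathcal X$ is CAT(0) and $D=\mathcal X$.
- **Spherical case:** $\mathcal X$ is CAT(1) and $D$ is a closed ball with centre $o$ and radius $r\in(0,\pi/2)$. We write $c=\cos r$.

A *measure* means a Borel probability measure on $D$ with finite second moment. For every measure $\nu$, the function $x\mapsto\int|xy|^2d\nu(y)$ has a unique minimizer on $\mathcal X$, its *barycenter*, and this point lies in $D$ ([St, Proposition 4.3], [Yo, Theorem B]). This is the only fact about barycenters that we quote.

Let $X_1,\dots,X_n$ be independent samples from a measure $\mu$ with barycenter $b$, and put $\sigma^2=\mathbb E|bX_1|^2$. Let $\hat b_n$ be the barycenter of $\mu_n=\frac1n\sum_k\delta_{X_k}$. Write $\varphi(h)=\sin(\min\{h,\pi/2\})$.

**Theorem 1.** *Let $C=1$ in the flat case and $C=2r/(c\,\varphi(2r))$ in the spherical case.*

*(a) We have*
$$\mathbb E|b\hat b_n|^2\le C^2\,\frac{\sigma^2}{n}.$$

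*(b) In the flat case, assume also that $\mu$ is concentrated on a ball with centre $o$ and radius $r$. In both cases, for $\delta\in(0,1)$, with probability at least $1-\delta$,*
$$|b\hat b_n|\le C\Big(\frac{\sigma}{\sqrt n}+2r\sqrt{\frac{\log(1/\delta)}n}\Big).$$

This contains Theorem 5.1 and Corollary 5.3 of [BBS]. In the flat case the statements coincide. In the spherical case, $\varphi(2r)\ge\sin2r$ gives $C\le r/(\sin r\cos^2r)$, which is their constant $c_{\tan}$. Their other constant, $c_{W_1}=c_{4\bullet}/(4c_{\rm var})$, is at least $c_{\tan}$, since their definitions give $c_{4\bullet}\ge4r/\sin2r$ and $c_{\rm var}\le c/2$.

Points of $D$ are joined by unique geodesics, which stay in $D$ and depend continuously on their endpoints [BH, II.1.4]. Let $[x,y]_t$ be the point a fraction $t\in[0,1]$ of the way from $x$ to $y$. In the spherical case, the *iterated barycenter* is defined by
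$$\tilde b_1=X_1,\qquad \tilde b_k=[\tilde b_{k-1},X_k]_{t_k},\qquad t_k=\frac{A}{k-1+A},\qquad A=\frac1c .$$

**Theorem 2.** *In the spherical case, put*
$$L=\frac{2r}{c^2\sin2r},\qquad K=\frac1{2c}+\frac{3\sin^2r}{c^4},\qquad C'=\frac{4K(L^2+1)}{c^4}.$$
*Then $\mathbb E|b\tilde b_n|^2\le C'\sigma^2/(n+A)$, and with probability at least $1-\delta$,*
$$|b\tilde b_n|\le\sqrt{\frac{C'\sigma^2}{n+A}}+rL\sqrt{\frac{2\log(1/\delta)}n}.$$

This contains Theorem 5.9 and Corollary 5.12 of [BBS], which use the same formula for $C'$ with larger $K$ and $L$.

### Previous work

Le Gouic, Paris, Rigollet and Stromme [LPRS] obtained $\sigma^2/n$ in CAT(0) spaces that also have a lower curvature bound. Brunel and Serres [BS] obtained $2\sigma^2/n$ in all CAT(0) spaces, and a $1/n$ rate in the spherical case for $r<\pi/4$.

Two proofs cover all $r<\pi/2$.

- Schötz [Sch] combines a leave-one-out argument with quadruple, variance and Wasserstein contraction inequalities. His method also handles weighted samples and, with Rico [RiS], dependent samples. It bounds the error in terms of $\frac12\mathbb E|X_1X_2|^2$, and converting to $\sigma^2$ costs a factor 2 in the flat case.
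- Boukhateb, Brunel and Stromme [BBS] obtain the flat constant 1. They use the first variation formula, the theorem that tangent cones are CAT(0), barycenters and a duality identity in those cones, and a variance inequality. Their tail bound also uses Berestovskii's cone theorem, a four-point inequality and Wasserstein stability.

### What is new

The complete proof of Theorem 1(a) is in Sections 2 and 3, and it uses none of the tools just listed. As in [BBS], we bound the error by a slope of the empirical Fréchet function at $b$. We define that slope by comparison angles, which are explicit continuous functions of three distances. We then estimate it by walking from $b$ a tiny step towards each sample point in turn.

Theorem 1(b) needs no further geometry. For Theorem 2 we keep the plan and the Lyapunov function of [BBS]. A telescoping product replaces their weighted length metric, and a product of two Lipschitz bounds replaces their second-derivative estimate.

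The result is also stronger. As $\varepsilon=\pi/2-r\to0$, our $C^2$ has order $\varepsilon^{-2}$, against $\varepsilon^{-4}$ in [BBS]. The order $\varepsilon^{-2}$ is known to be necessary [Pal, Sch]. Section 6 finds the exact constant for the loss $\varphi^2$.

Two ideas are borrowed. Bounding a martingale by an auxiliary gradient descent is a device from stochastic optimization and online learning in linear spaces [NJLS, RaS]. Testing optimality in the direction of the centre $o$ follows Afsari [Af] and [BBS].

## 2. Two inequalities for triangles

For $x,y,z\in D$, define
$$\langle y,z\rangle_x=|xy|\,|xz|\cos\vartheta .$$
Here $\vartheta$ is the angle at $\bar x$ of the triangle $\bar x\bar y\bar z$ with the same side lengths in the plane (flat case) or the unit sphere (spherical case). In the spherical case we set $\vartheta=\pi$ if the perimeter is at least $2\pi$. The product is $0$ if $x\in\{y,z\}$.

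Let $w(\theta)=\theta/\sin\theta$. This function increases on $[0,\pi)$, starting from $w(0)=1$. We read $\theta\cot\theta$ as $w(\theta)\cos\theta$.

By the law of cosines, $\langle y,z\rangle_x=\frac12(|xy|^2+|xz|^2-|yz|^2)$ in the flat case. In the spherical case,
$$\langle y,z\rangle_x=\max\Big\{w(|xy|)\,w(|xz|)\big(\cos|yz|-\cos|xy|\cos|xz|\big),\ -|xy|\,|xz|\Big\}.\tag{1}$$
Indeed, if the perimeter is at least $2\pi$, then $\pi>|yz|\ge2\pi-|xy|-|xz|>0$. Hence $\cos|yz|\le\cos(|xy|+|xz|)$, and the maximum is the second entry. These formulas show that the product is continuous on $D^3$.

**Lemma 3.** *Let $x,y,z\in D$ and $t\in[0,1]$, and put $x'=[x,y]_t$. Then*
$$|x'z|^2\le|xz|^2-2t\langle y,z\rangle_x+t^2|xy|^2.\tag{2}$$
*Moreover, with $h=|xz|$, $\alpha=|xy|$ and $\beta=|zy|$,*
$$\langle y,z\rangle_x+\langle y,x\rangle_z\ \ge\ \begin{cases}h^2&\text{(flat)},\\ h\tan(h/2)\,(\alpha\cot\alpha+\beta\cot\beta)&\text{(spherical)}.\end{cases}\tag{3}$$

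*Proof.* If $\vartheta=\pi$ or $x\in\{y,z\}$, then (2) is the triangle inequality. Otherwise write $\bar y=\exp u$ and $\bar z=\exp v$, where $\exp$ is the exponential map of the plane or sphere at $\bar x$, $\|u\|=|xy|$ and $\|v\|=|xz|$. Then $u\cdot v=\langle y,z\rangle_x$.

The map $\exp$ is 1-Lipschitz: on the sphere, the metric in polar coordinates is $d\rho^2+\sin^2\!\rho\,d\omega^2\le d\rho^2+\rho^2d\omega^2$. So the definition of CAT(κ) gives
$$|x'z|\le\operatorname{dist}(\exp tu,\exp v)\le\|tu-v\|.$$
Squaring gives (2).

In the flat case, (3) is an identity. In the spherical case, (1) shows that its left side is at least
$$w(h)\Big[\big(w(\alpha)-w(\beta)\big)(\cos\beta-\cos\alpha)+(1-\cos h)(\alpha\cot\alpha+\beta\cot\beta)\Big].$$
The first term in the bracket is nonnegative, because $w$ increases and $\cos$ decreases. Finally, $w(h)(1-\cos h)=h\tan(h/2)$. ∎

## 3. Proof of Theorem 1(a)

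Let $\nu$ be a measure with barycenter $a$, and let $z\in D$. Apply (2) to the distance from $[a,z]_t$ to $y$ and integrate in $y$. Minimality of $a$ gives $0\le-2t\int\langle y,z\rangle_a\,d\nu(y)+t^2|az|^2$. Dividing by $t$ and letting $t\to0$, we get
$$\int\langle y,z\rangle_a\,d\nu(y)\le0\qquad(z\in D).\tag{4}$$
Now integrate (3) with $z=a$ and use (4). For every $x\in D$, with $h=|xa|$,
$$\int\langle y,a\rangle_x\,d\nu(y)\ \ge\ \begin{cases}h^2&\text{(flat)},\\ h\tan(h/2)\,\big(J_\nu(x)+J_\nu(a)\big)&\text{(spherical)},\end{cases}\tag{5}$$
where $J_\nu(x)=\int|xy|\cot|xy|\,d\nu(y)$.

Define the *slope* $S_\nu(x)$ as the least $S\ge0$ such that
$$\int\langle y,z\rangle_x\,d\nu(y)\le S\,|xz|\qquad\text{for all }z\in D.$$
It is at most $\int|xy|\,d\nu(y)$, and (4) says that $S_\nu(a)=0$. The quantity $S_{\mu_n}(b)$ is a supremum of continuous functions of the sample, so it is measurable.

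**Lemma 4.** $\ \mathbb E\,S_{\mu_n}(b)^2\le\sigma^2/n$.

*Proof.* We keep $n$ fixed and let $t\to0$ through $1,\frac12,\frac13,\dots$. Define a walk by
$$p_0=b,\qquad p_k=[p_{k-1},X_k]_t .$$
(In a Hilbert space, $p_n-b=t\sum_k(X_k-b)+O(t^2)$. The walk stands in for this sum.)

The triangle inequality gives $|bp_k|\le2|bp_{k-1}|+t|bX_k|$. Hence $|bp_k|\le tZ$ for all $k\le n$, where $Z=2^n\sum_i|bX_i|$ is square integrable and does not depend on $t$. Summing (2) along the walk gives, for every $z\in D$,
$$|p_nz|^2\le|bz|^2-2t\sum_{k=1}^n\langle X_k,z\rangle_{p_{k-1}}+t^2\sum_{k=1}^n\big(|bX_k|+tZ\big)^2.\tag{6}$$
We use this inequality twice.

*First take $z=b$.* By (5), there is a constant $M$ such that $\int\langle y,b\rangle_x\,d\mu(y)\ge-M|bx|^2$ for all $x\in D$. One can take $M=0$ in the flat case and $M=w(2r)/c$ in the spherical case. Since $X_k$ is independent of $p_{k-1}$, it follows that $\mathbb E\langle X_k,b\rangle_{p_{k-1}}\ge-Mt^2\,\mathbb EZ^2$. Taking expectations in (6) gives
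$$\mathbb E|bp_n|^2\le nt^2\sigma^2+O(t^3).$$

*Next let $z$ be arbitrary.* The triangle inequality gives $|p_nz|^2\ge|bz|^2-2|bz|\,|bp_n|$. Insert this in (6), divide by $2t$ and let $t\to0$. Since $p_{k-1}\to b$ and the product is continuous,
$$\sum_{k=1}^n\langle X_k,z\rangle_b\le|bz|\,\liminf_{t\to0}\frac{|bp_n|}t .$$
This holds for every sample and every $z$, so $nS_{\mu_n}(b)\le\liminf|bp_n|/t$. By Fatou's lemma, $n^2\,\mathbb ES_{\mu_n}(b)^2\le n\sigma^2$. ∎

**Lemma 5.** *Let $\nu$ have barycenter $a$, and let $x\in D$. Then $|xa|\le C\,S_\nu(x)$. In the spherical case, moreover, $c\,\varphi(|xa|)\le S_\nu(x)$.*

*Proof.* Write $h=|xa|$ and $S=S_\nu(x)$, and assume $h>0$. The left side of (5) is at most $Sh$. This settles the flat case. In the spherical case it gives
$$S\ge\tan(h/2)\,\big(J_\nu(x)+J_\nu(a)\big).\tag{7}$$

Take $z=o$ in the definition of $S$, and put $q=|xo|\le r$. By (1) and $\cos|oy|\ge c$,
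$$S\sin q+J_\nu(x)\cos q\ \ge\ c\int w(|xy|)\,d\nu(y)\ \ge\ c.\tag{8}$$
By Cauchy–Schwarz,
$$S^2+\max\{J_\nu(x),0\}^2\ge c^2.\tag{9}$$
The same argument applies at $a$, where the slope vanishes, so $J_\nu(a)\ge c$.

If $S\ge c$, then $c\,\varphi(h)\le S$ trivially. Otherwise write $S=c\sin\psi$ with $0\le\psi<\pi/2$. Then $J_\nu(x)\ge c\cos\psi$ by (9), and (7) gives
$$\tan\frac h2\le\frac{\sin\psi}{1+\cos\psi}=\tan\frac\psi2 .$$
Thus $h\le\psi$, and again $c\,\varphi(h)\le S$.

Finally, $\varphi$ is concave, $\varphi(0)=0$ and $h\le2r$. Hence $h\le2r\,\varphi(h)/\varphi(2r)\le CS$. ∎

Lemma 5 with $\nu=\mu_n$ and $x=b$ gives $|b\hat b_n|\le C\,S_{\mu_n}(b)$. **Theorem 1(a) now follows from Lemma 4.** ∎

*Measurability.* The point $\hat b_n$ is a continuous function of the sample. To see this, let the $n$ atoms of $\nu_j$ converge to those of $\nu$, and call the barycenters $a_j$ and $a$. The $a_j$ are bounded, and the product is uniformly continuous on bounded subsets of $D^3$. So (4) gives $\limsup_j\int\langle y,a_j\rangle_a\,d\nu_j(y)\le0$. In the spherical case, also $J_{\nu_j}(a)\to J_\nu(a)\ge c$ and $J_{\nu_j}(a_j)\ge c$. Thus (5), for $\nu_j$ at $x=a$, forces $a_j\to a$.

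## 4. Proof of Theorem 1(b)

Both $b$ and $\hat b_n$ lie within distance $r$ of $o$; in the flat case this follows from (4) with $z=o$. Hence $|b\hat b_n|\le2r$ and $|bX_k|\le2r$ almost surely. Also $\sigma^2\le\mathbb E|oX_1|^2\le r^2$.

Put $S=S_{\mu_n}(b)$ and $u=2r\sqrt{\log(1/\delta)/n}$. Since $C\ge1$, we may assume $u\le2r$. By Lemmas 4 and 5, it is enough to show that $\mathbb P(S>\mathbb ES+u)\le\delta$. We apply Yurinskii's martingale argument [Yu] to
$$T=nS=\max\Big\{0,\ \sup_{z\in D\setminus\{b\}}\sum_k\frac{\langle X_k,z\rangle_b}{|bz|}\Big\}.$$

Let $T_k$ be the same expression without the $k$-th summand, so that $|T-T_k|\le|bX_k|$. Let $\mathbb E_k$ denote expectation given $X_1,\dots,X_k$, and set $Z_k=\mathbb E_k(T-T_k)$. Then $|Z_k|\le|bX_k|$. Since $T_k$ does not involve $X_k$,
$$T-\mathbb ET=\sum_k(Z_k-\mathbb E_{k-1}Z_k).$$

The function $(e^v-1-v)/v^2$ increases and $e^{8/5}<5$, so $e^v\le1+v+\frac{15}{16}v^2$ for $v\le\frac85$. Take $\lambda=2u/(5r^2)$. Then $\lambda Z_k\le\frac85$ and $\mathbb E_{k-1}Z_k^2\le\sigma^2\le r^2$, so
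$$\mathbb E_{k-1}e^{\lambda Z_k}\le\exp\big(\lambda\,\mathbb E_{k-1}Z_k+\tfrac{15}{16}\lambda^2r^2\big).$$
Iterating this bound and applying Markov's inequality gives
$$\mathbb P(T-\mathbb ET>nu)\le\exp\big(\tfrac{15}{16}n\lambda^2r^2-n\lambda u\big)=e^{-nu^2/(4r^2)}=\delta.\qquad∎$$

## 5. Proof of Theorem 2

We work in the spherical case. Put $s=\sin r$ and $m_k=k-1+A$, and define on $D$
$$H(x)=\cos|ox|\in[c,1],\qquad N(x)=1-\cos|bx|\in[0,2s^2],\qquad\Phi=N/H.$$
The function $\Phi$ is the one used in [BBS], where its form is attributed to Jäger and Kaul. Since $N(x)=2\sin^2(|bx|/2)$, and $cv\le\sin v\le v$ on $[0,r]$,
$$\tfrac{c^2}2|bx|^2\le\Phi(x)\le\tfrac1{2c}|bx|^2.\tag{10}$$

**Lemma 6.** *The point $\tilde b_n$ is an $(L/n)$-Lipschitz function of each sample point.*

*Proof.* For a map $f$, let $\operatorname{lip}f(x)=\limsup_{z\to x}|f(x)f(z)|/|xz|$. This quantity is submultiplicative under composition. If it is bounded by a constant on $D$, then $f$ is Lipschitz with that constant, by the mean value inequality along geodesics.

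Let $x'=[x,y]_t$ and $\ell=|xy|$, and put
$$\alpha=\frac{\sin((1-t)\ell)}{\sin\ell},\qquad\beta=\frac{\sin(t\ell)}{\sin\ell}\in[t,\,t\,w(2r)],$$
with the limiting values if $\ell=0$. As a function of $y$, the point $x'$ has $\operatorname{lip}\le\beta$. Indeed, for $z$ near $y$ the triangle $xyz$ has perimeter less than $2\pi$, so comparison reduces the claim to the sphere. There the map is $(\rho,\omega)\mapsto(t\rho,\omega)$ in polar coordinates, with stretch factors $t$ and $\beta$. Symmetrically, as a function of $x$, the point $x'$ has $\operatorname{lip}\le\alpha$.

The triangle $oxy$ has perimeter at most $4r<2\pi$, and the comparison point of $x'$ is $\alpha\bar x+\beta\bar y\in\mathbb R^3$. Therefore
$$H(x')\ge\alpha H(x)+\beta H(y)\ge\alpha H(x)+ct\,H(x'),$$
which says $\alpha\le(1-ct)H(x')/H(x)$.

Now $1-ct_k=m_{k-1}/m_k$. So, as a function of the $i$-th sample point, $\tilde b_n$ has
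$$\operatorname{lip}\ \le\ t_i\,w(2r)\prod_{k=i+1}^n\frac{m_{k-1}\,H(\tilde b_k)}{m_k\,H(\tilde b_{k-1})}\ \le\ \frac{A\,w(2r)}{c\,m_n}\ \le\ \frac Ln .$$
This includes $i=1$, since $t_1=1$. ∎

**Lemma 7.** *Let $x\in D$, $t\in[0,1]$, $Y\sim\mu$ and $x'=[x,Y]_t$. Then*
$$\mathbb E\,\Phi(x')\le(1-2ct)\,\Phi(x)+Kt^2\,\mathbb E|xY|^2.$$

*Proof.* Put $\ell=|xY|$ and $\theta=|bY|$. For $u,v\in[0,\pi)$, monotonicity of $w$ gives
$$\cos v-\cos u=\int_v^u\frac{\rho\,d\rho}{w(\rho)}\ge\frac{u^2-v^2}{2w(u)}.$$
Take $u=|xz|$ and $v=|x'z|$. By (2) and (1), for every $z\in D$,
$$\cos|x'z|\ge(1-t\ell\cot\ell)\cos|xz|+t\,w(\ell)\cos|Yz|-\tfrac12t^2\ell^2 .$$

Write $H,N,\Phi$ for the values at $x$, and use primes for the values at $x'$. Put $G=w(\ell)(\cos\theta-\cos\ell)$. The choices $z=o$ and $z=b$ give
$$H'\ge(1-t\ell\cot\ell)H+ct-\tfrac12t^2\ell^2,\qquad N'\le(1-t\ell\cot\ell)N-tG+\tfrac12t^2\ell^2 .$$
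Hence
$$H'(\Phi'-\Phi)=N'-\Phi H'\le-t(G+c\Phi)+\tfrac12(1+\Phi)t^2\ell^2 .$$

On $D$, the functions $H$ and $N$ are Lipschitz with constants $s$ and $2s$, so $\Phi$ is Lipschitz with constant $2s/c+2s^3/c^2$. Replacing $H'$ by $H$ on the left therefore costs at most $(2s^2/c+2s^4/c^2)t^2\ell^2$. Since $\Phi\le2s^2/c$, the total coefficient of $t^2\ell^2$ is at most
$$\frac12+\frac{3s^2}c+\frac{2s^4}{c^2}\le\frac12+\frac{3s^2(c^2+s^2)}{c^3}=cK.$$

By (4) and (1), $\mathbb E[w(\theta)\cos\ell]\le J_\mu(b)\cos|bx|$. Using monotonicity of $w$ again, and $J_\mu(b)\ge c$, we get
$$\mathbb EG\ge\mathbb E\big[w(\theta)(\cos\theta-\cos\ell)\big]\ge J_\mu(b)\,N\ge cN.$$
Thus $H\,\mathbb E(\Phi'-\Phi)\le-ct(N+\Phi)+cKt^2\,\mathbb E\ell^2$. Divide by $H\in[c,1]$. ∎

*Proof of Theorem 2.* We finish as in [BBS]. Comparing with the constant sample $(b,\dots,b)$ in Lemma 6 gives $\mathbb E|b\tilde b_k|^2\le L^2\sigma^2$. Hence $\mathbb E|\tilde b_{k-1}X_k|^2\le2(L^2+1)\sigma^2$.

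Put $e_k=\mathbb E\Phi(\tilde b_k)$ and $\Lambda=2K(L^2+1)A^2\sigma^2$. By (10), $e_1\le A\sigma^2/2\le\Lambda/m_2$. Let $k\ge2$, so that $m_k\ge2$, and suppose that $e_{k-1}\le\Lambda/m_k$. Lemma 7, applied conditionally on $\tilde b_{k-1}$, gives
$$e_k\le\Big(1-\frac2{m_k}\Big)e_{k-1}+\frac\Lambda{m_k^2}\le\Lambda\,\frac{m_k-1}{m_k^2}\le\frac\Lambda{m_{k+1}} .$$
So $e_n\le\Lambda/(n+A)$, and (10) gives the bound in expectation.

McDiarmid's inequality [Mc] states that if changing any one of $n$ independent variables changes $f$ by at most $\Delta$, then $f\le\mathbb Ef+\Delta\sqrt{n\log(1/\delta)/2}$ with probability at least $1-\delta$. By Lemma 6 it applies to $f=|b\tilde b_n|$ with $\Delta=2rL/n$. This gives the tail bound. ∎

## 6. A sharp form

This section is not needed for Theorems 1 and 2.

**Proposition 8.** *In the spherical case,*
$$\mathbb E\,\varphi(|b\hat b_n|)^2\le\Big(\frac{\tan r}r\Big)^2\frac{\sigma^2}n .$$
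*For each $r$, no smaller constant works for all $\mathcal X$, $\mu$ and $n$.*

*Proof.* The proof of $c\,\varphi(h)\le S$ in Lemma 5 uses $c$ only through (9). By Lemma 4, it therefore suffices to prove (9) with $r\cot r$ in place of $c$.

Define $f$ on $(-1,1]$ by $f(\cos\theta)=1/w(\theta)=\int_0^1\cos(\tau\theta)\,d\tau$. Then
$$f'(\cos\theta)=\int_0^1\tau\,\frac{\sin\tau\theta}{\sin\theta}\,d\tau .$$
This is positive, and it increases with $\theta$ because $\theta\cot\theta$ decreases. So $f$ is concave and lies below its tangent line $P+Qu$ at $u=c$. Here $Q>0$, $P\ge f(0)>0$ and $P+Qc=\sin r/r$.

Thus $1\le P\,w(\theta)+Q\,\theta\cot\theta$. Put $\theta=|xy|$, integrate, multiply by $c$ and use (8):
$$c\le P\big(S\sin q+J_\nu(x)\cos q\big)+Qc\,J_\nu(x)\le\frac{\sin r}r\sqrt{S^2+\max\{J_\nu(x),0\}^2}.$$
This is the required form of (9).

For optimality we use a rotationally symmetric example, as in [Pal]. Let $\mu$ be uniform on the boundary of a cap of radius $r$ in $\mathbb S^m$. Then $b=o$ and $\sigma=r$. The Hessian of $\frac12\int|xy|^2d\mu(y)$ at $o$ is $\eta_mI$, where $\eta_m=\frac1m+(1-\frac1m)\,r\cot r$.

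The squared distance is smooth near $D\times D$, and $\hat b_n\to o$ in probability by Theorem 1. Taylor expansion of the equation $\sum_k\log_{\hat b_n}X_k=0$ and the central limit theorem show that $\sqrt n\log_o\hat b_n$ converges in law to $\mathcal N\big(0,\,r^2I/(m\eta_m^2)\big)$. By Fatou's lemma,
$$\liminf_{n\to\infty} n\,\mathbb E\varphi(|b\hat b_n|)^2\ge\sigma^2/\eta_m^2.$$
Now let $m\to\infty$. ∎

## References

[Af] B. Afsari, *Riemannian $L^p$ center of mass: existence, uniqueness, and convexity*, Proc. Amer. Math. Soc. 139 (2011).

[BBS] Y. Boukhateb, V.-E. Brunel, A. J. Stromme, *Geometry and barycenters in large CAT(κ) spaces*, arXiv:2610.17909.

[BH] M. Bridson, A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.

[BS] V.-E. Brunel, J. Serres, *Finite sample bounds for barycenter estimation in geodesic spaces*, arXiv:2502.14069.

[LPRS] T. Le Gouic, Q. Paris, P. Rigollet, A. J. Stromme, *Fast convergence of empirical barycenters in Alexandrov spaces and the Wasserstein space*, J. Eur. Math. Soc. 25 (2023).

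[Mc] C. McDiarmid, *On the method of bounded differences*, in Surveys in Combinatorics, Cambridge University Press, 1989.

[NJLS] A. Nemirovski, A. Juditsky, G. Lan, A. Shapiro, *Robust stochastic approximation approach to stochastic programming*, SIAM J. Optim. 19 (2009).

[Pal] S. Pal, *Finite sample smeariness on spheres and modulation-aware tests*, arXiv:2603.20974.

[RaS] A. Rakhlin, K. Sridharan, *On equivalence of martingale tail bounds and deterministic regret inequalities*, arXiv:1510.03925.

[RiS] Z. F. Rico, C. Schötz, *Finite-sample bounds for Fréchet means of dependent data in metric spaces with curvature bounded above*, arXiv:2610.13362.

[Sch] C. Schötz, *Weighted power Fréchet means in metric spaces with curvature bounded above*, arXiv:2610.00501.

[St] K.-T. Sturm, *Probability measures on metric spaces of nonpositive curvature*, Contemp. Math. 338 (2003).

[Yo] T. Yokota, *Convex functions and barycenter on CAT(1)-spaces of small radii*, J. Math. Soc. Japan 68 (2016), 1297–1323.

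[Yu] V. V. Yurinskii, *Exponential bounds for large deviations*, Theory Probab. Appl. 19 (1974).
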